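\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Sec}{\mathfrak{S}^{r,t}_{g,d}}
\newcommand{\Secbar}{\overline{\mathfrak{S}}^{r,t}_{g,d}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{The complete class of the divisors of secant planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complete class, in the moduli space of stable pointed curves, of the divisor of tuples of points which span an exceptional secant plane for some linear series of given degree and dimension. Tarasca computed the restriction of this class to symmetric products, and its coefficients along the boundary divisors which do not separate the marked points on two components of positive genus. We show that all the boundary coefficients of compact type are given by one quadratic statistic on the reduced words of explicit permutations. We also extend Tarasca's formula on symmetric products to secant cycles of every codimension.
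\end{abstract}

\maketitle

Let $C$ be a smooth complex curve of genus $g$, and let $C_n$ be its $n$-th symmetric product. Fix integers $d$, $1\leq t\leq r$, and $n\geq t+1$. The divisors of degree $n$ which impose at most $t$ conditions on some $\mathfrak{g}^r_d$ form the image in $C_n$ of the determinantal scheme
\[
\Sigma(C):=\left\{(D,L)\in C_n\times \Pic^d(C) : h^0(L)\geq r+1,\ h^0(L(-D))\geq r+1-t\right\}.
\]
Throughout, we write $\rho(g,r,d):=g-(r+1)(g-d+r)$ and
\[
s:=g-d+r,\qquad a:=r+1-t,\qquad e:=n-t,\qquad c:=ae-\rho(g,r,d).
\]
We assume $s\geq 1$, and we let $\mu:=((s+e)^a,s^t)$, a partition of $g+c$ with $r+1$ rows. By a theorem of Farkas (\cite{F1}, \cite[Theorem 1.1]{F3}), for a general curve $\Sigma(C)$ is empty or of pure dimension $n-c$. The {\it secant cycle} $\Sec(C)$ is the push-forward to $C_n$ of its fundamental cycle.

The case $c=1$ was studied by Tarasca \cite{T}, whose formulae count multiplicities in this same way. Here the assumption $s\geq1$ loses nothing: otherwise $\rho(g,r-t,d-n)=ts-1$ is negative, and $\Sigma(C)$ is empty. Under some additional inequalities, Tarasca's main theorem gives the class of $\Sec(C)$ as an explicit multiple of $\theta-(g/n)x$. As usual, $\theta$ is pulled back from the Jacobian, and $x$ is the class of the locus of divisors containing a fixed point.

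That theorem is the restriction to one fibre of a formula on the moduli space. Order the points in the secant cycle of the generic curve, and let $\Secbar$ be the closure of the resulting divisor in $\Mbar_{g,n}$. Let $\delta_{i:J}$ be the boundary class of curves with a component of genus $i$ carrying the points indexed by $J$. By symmetry, we can write
\begin{equation}
\label{class}
\left[\Secbar\right]=c_\lambda\lambda+c_{0:1}\sum_{k=1}^n\psi_k-c_{\rm irr}\delta_{\rm irr}-\sum c_{i:|J|}\,\delta_{i:J},
\end{equation}
where each boundary divisor appears once, $c_{i:j}=c_{g-i:n-j}$, and $c_{0:0}:=0$. The coefficients $c_\lambda$, $c_{\rm irr}$, $c_{0:j}$, and $c_{i:0}$ are computed in \cite[Theorem 2]{T}, which extends special cases in \cite{L}, \cite{F2}, and \cite{FV}. This leaves open all the $c_{i:j}$ with $0<i<g$ and $0<j<n$. Our main result determines the whole class.

For $0\leq j\leq n$, consider the matrix
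\[
N_j:=\begin{pmatrix}
0&(j-t)_+&s\\
(t-j)_+&\min\{t,e,j,n-j\}&(e-j)_+\\
a&(j-e)_+&0
\end{pmatrix},
\]
where $m_+:=\max\{m,0\}$, and let $M$ be the sum of its entries. Cut $\{1,\dots,M\}$ into three consecutive intervals whose lengths are the row sums, and again into three whose lengths are the column sums. Let $w_j\in S_M$ be the permutation which sends $(N_j)_{kl}$ elements of the $k$-th row interval into the $l$-th column interval, is increasing on each row interval, and has inverse increasing on each column interval.

We write $\tau_p$ for the transposition $(p,p+1)$ and $\ell(w)$ for the length of a permutation $w$. The set $\Red(w)$ of {\it reduced words} consists of the sequences $(p_1,\dots,p_{\ell(w)})$ with $w=\tau_{p_1}\circ\cdots\circ\tau_{p_{\ell(w)}}$. Finally, $f^{\mu/\nu}$ is the number of standard Young tableaux of skew shape $\mu/\nu$, and is zero if $\nu\not\subset\mu$.

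\begin{thm}
\label{main}
Fix $g\geq3$, $1\leq t\leq r$, $n\geq t+1$, and $d$ such that $g-d+r\geq1$ and $\rho(g,r,d)=(n-t)(r+1-t)-1$. The coefficients in (\ref{class}) are
\[
c_\lambda=10f^{\mu/(2,2)}-f^{\mu/(2,1)},\qquad c_{\rm irr}=f^{\mu/(2,2)},
\]
and, for all $0\leq i\leq g-2$ and $0\leq j\leq n$,
\begin{equation}
\label{cij}
c_{i:j}=3f^{\mu/(2,1)}+\frac12\sum_{(p_1,\dots,p_{g+1})\in\Red(w_j)}\Big((p_{i+1}-p_{i+2})(p_{i+1}-p_{i+3})-2\Big).
\end{equation}
\end{thm}

Since $c_{g-1:j}=c_{1:n-j}$, every coefficient is covered. For $r=1$ and $n=d=g$, the sum (\ref{cij}) gives Logan's coefficients $\binom{|i-j|+1}{2}$ from \cite{L}. As a further example, take $r=1$ and $n=g-2$. This divisor is extremal on $C_{g-2}$ (\cite{M}), and was studied on the moduli space by Farkas and Verra \cite{FV}.

\begin{cor}
\label{extremal}
For $g\geq 4$, the divisor $\overline{\mathfrak{S}}^{1,1}_{g,g-1}$ in $\Mbar_{g,g-2}$ has $c_\lambda=12-g$, $c_{\rm irr}=1$, $c_{i:i-1}=g$, and
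\[
c_{i:j}=(g-3-i)\binom{j-i+1}{2}+i\binom{j-i+3}{2}+\binom{j-i}{2}\qquad\mbox{for } j\geq i.
\]
\end{cor}

Already here the coefficients are only piecewise polynomial in $i$ and $j$, unlike those in \cite{T}.

Our second result concerns symmetric products, and allows any codimension. Given variables $z_1,\dots,z_{r+1}$, set
\[
X:=\sum_{k\leq a}\frac{z_k}{1-xz_k},\qquad Y:=\sum_{k>a}z_k.
\]

\begin{thm}
\label{sym}
Let $C$ be a general curve of genus $g$, and assume $s\geq1$ and $0\leq c\leq n$. The class of $\Sec(C)$ in $H^{2c}(C_n,\mathbb{Q})$ is the coefficient of $z_1^{\mu_1}\cdots z_{r+1}^{\mu_{r+1}}$ in
\[
\prod_{k<l}\left(1-\frac{z_l}{z_k}\right)\prod_{k\leq a}(1-xz_k)^{s+e-a}\sum_{m=0}^g(X+Y)^{g-m}(XY)^m\frac{\theta^m}{m!}.
\]
For $c=1$ it equals $f^{\mu^-}\left(\theta-\frac gn x\right)$, where $\mu^-$ is obtained by removing the two corner boxes of $\mu$.
\end{thm}

Thus the constant in \cite[Theorem 1]{T} is a number of standard tableaux, and the additional inequalities are not needed. We do not address the questions raised in \cite{T} on the extremality of these divisors.

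The computation in \cite{T} lets all the marked points collide. To reach $\delta_{i:J}$, we let them collide into two points, one on each side of the node. The secant condition then becomes the relative position $w_j$ of two flags, in the sense of Pflueger's Brill-Noether theory of twice-marked curves (\cite{P1}, \cite{P2}). In \S\ref{twice} we find the limit of such a locus, with multiplicities, as the curve breaks. In \S\ref{twicediv} this reduces the relevant coefficient of any twice-pointed Brill-Noether divisor to a computation in genus two. We prove Theorem \ref{main} and Corollary \ref{extremal} in \S\ref{divisor}, and Theorem \ref{sym} in \S\ref{symprod}. All classes have rational coefficients.

\section{Brill-Noether loci on twice-pointed curves}
\label{twice}

In this section, we extend twice-pointed Brill-Noether classes over curves with a separating node. We regard $w\in S_M$ as a permutation of $\mathbb{Z}$, and set
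\[
h_w(\alpha,\beta):=\#\{m>\beta : w(m)\leq\alpha\}.
\]
The Bruhat order is given by $w\leq w'$ if and only if $h_w\leq h_{w'}$. We write $w\doteq uv$ if $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$.

Let $H$ be a vector bundle with flags of subbundles $F_0\subset\cdots\subset F_M$ and $G_0\supset\cdots\supset G_M$ such that $\rk F_\alpha+\rk G_\beta-\rk H=\alpha-\beta$. Let $\Omega_w(F,G)$ be the scheme where $\dim F_\alpha\cap G_\beta\geq h_w(\alpha,\beta)$ for all $0\leq\alpha,\beta\leq M$.

We use the following facts from \cite{Fu} and \cite{Mac}. On a product of two flag varieties, $\Omega_w$ is integral and Cohen-Macaulay of codimension $\ell(w)$, intersections of such varieties are reduced, and the class of $\Omega_w$ is a double Schubert polynomial. By the Cauchy identity, this class is
\begin{equation}
\label{cauchy}
\sum_{w\doteq uv}\left[\Omega_u(\,\cdot\,,G^0)\right]\times\left[\Omega_v(F^0,\,\cdot\,)\right]
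\end{equation}
for any fixed flags $G^0$ and $F^0$. In general, $[\Omega_w(F,G)]$ denotes the refined pull-back of the universal class. It is supported on $\Omega_w(F,G)$, and it is the fundamental cycle when the codimension is $\ell(w)$. If $u$ and $v$ permute disjoint intervals, then $[\Omega_{uv}]=[\Omega_u][\Omega_v]$.

Let $\pi\colon\mathcal{X}\to B$ be a family of smooth curves of genus $g$. A {\it chain} is a sequence of divisors $(P_\alpha)_{\alpha\in\mathbb{Z}}$ with $P_0=0$ such that each $P_\alpha-P_{\alpha-1}$ is a section. Given two chains, define
\[
W^w:=\left\{L\in\Pic^{g-1}(\mathcal{X}/B) : h^0(L(P_\alpha-Q_\beta))\geq h_w(\alpha,\beta)\mbox{ for }0\leq\alpha,\beta\leq M\right\}.
\]
If $\mathcal{L}$ is a Poincar\'e bundle and $N,N'$ are large, then $W^w=\Omega_w(F,G)$ for
\[
H=\pi_*\mathcal{L}(P_N-Q_{-N'}),\quad F_\alpha=\pi_*\mathcal{L}(P_\alpha-Q_{-N'}),\quad G_\beta=\pi_*\mathcal{L}(P_N-Q_\beta).
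\]
By the stability of Schubert classes, $[W^w]$ does not depend on these choices. For a twice-pointed curve $(C,P,Q)$, we use the chains $\alpha P$ and $\beta Q$.

The next lemma is a form of the min-plus description of the Demazure product (see \cite{P2}).

\begin{lem}
\label{demazure}
Let $w\in S_M$, and let $u',v'$ be permutations of $\mathbb{Z}$ with finite support. Suppose that
\[
h_w(\alpha,\beta)\leq h_{u'}(\alpha,k)+h_{v'}(k,\beta)\qquad\mbox{for all } 0\leq\alpha,\beta,k\leq M.
\]
Then $w\doteq uv$ for some $u\leq u'$ and $v\leq v'$.
\end{lem}

\begin{proof}
The inequality holds for all integers $\alpha,\beta,k$. Indeed, $h_{u'}(\alpha,k)\geq(\alpha-k)_+$, and similarly for $v'$. If $\alpha$ or $\beta$ is outside $[0,M]$, then $h_w(\alpha,\beta)=(\alpha-\beta)_+$. If only $k$ is outside, we use $h_w(\alpha,\beta)\leq\min\{\alpha,M-\beta\}$.

The product $(h\star h')(\alpha,\beta):=\min_k\,(h(\alpha,k)+h'(k,\beta))$ is associative. The function $h_u\star h_{\tau_p}$ agrees with $h_u$ for $\beta\neq p$, and its value at $(\alpha,p)$ is
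\[
\min\{h_u(\alpha,p-1),\,h_u(\alpha,p+1)+1\}.
\]
Hence it is the function attached to the longer of $u$ and $u\tau_p$. It follows that $h_{u'}\star h_{v'}=h_{w'}$, where $w'$ has a reduced word which is a subword of the concatenation of reduced words for $u'$ and $v'$. Since $w\leq w'$, the same is true of $w$.
\end{proof}

Now let $B$ be smooth and irreducible, and let $\Delta\subset B$ be a smooth irreducible divisor. Let $\pi\colon\mathcal{X}\to B$ have smooth total space, and smooth fibres away from $\Delta$. Over $\Delta$, assume that the fibre consists of smooth curves $C'$ and $C''$, of genera $g'$ and $g''$, meeting transversally at a point $o$. Write $\pi^*\Delta=\mathcal{X}'+\mathcal{X}''$ accordingly. Fix a chain $P_\alpha$ whose sections meet $C'$, and a chain $Q_\beta$ whose sections meet $C''$.

Let $\mathcal{J}\to B$ be the relative Picard scheme of degree $g-1$, with bidegree $(g'-1,g'')$ over $\Delta$. It is smooth and proper. Over $\Delta$ its fibre is $\Pic^{g'-1}(C')\times\Pic^{g''-1}(C'')$, via $L':=L|_{C'}$ and $L'':=L|_{C''}(-o)$. We use the chains $(P_\alpha,\beta o)$ on $C'$, and $(\alpha o,Q_\beta)$ on $C''$.

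\begin{prop}
\label{degeneration}
For $w\in S_M$, there is a class of codimension $\ell(w)$ on $\mathcal{J}$, supported on a closed subset $Z$, with the following properties.

i) Away from $\Delta$, the set $Z$ is $W^w$ and the class is $[W^w]$.

ii) Over $\Delta$, the set $Z$ is contained in $\bigcup_{w\doteq uv}W^u(C')\times W^v(C'')$, and the class restricts to
\[
\sum_{w\doteq uv}[W^u(C')]\times[W^v(C'')].
\]
\end{prop}

The statement on supports is of the kind familiar from limit linear series. The multiplicities are as in Brion's degeneration of Bruhat cells \cite{B}.

\begin{proof}
Fix $K\geq M+2g$ and $N\geq K+2g$. For $|k|\leq K$, the sheaf
\[
H_k:=\pi_*\mathcal{L}(k\mathcal{X}'+P_N-Q_{-N})
\]
is a vector bundle of rank $2N$ on $\mathcal{J}$. Over $\Delta$, its fibre consists of the pairs of sections of $L'(P_N-ko)$ and $L''((k+1)o-Q_{-N})$ which agree at $o$. Away from $\Delta$, all the $H_k$ are identified.

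For $0\leq\alpha,\beta\leq M$, replacing $P_N$ with $P_\alpha$ gives a subbundle $F_\alpha\subset H_{-K}$ of rank $N+\alpha$. Replacing $Q_{-N}$ with $Q_\beta$ gives a subbundle $G_\beta\subset H_K$ of rank $N-\beta$. Over $\Delta$, extension by zero defines two more flags, indexed by $0\leq k\leq M$:
\[
G^0_k:=H^0(C',L'(P_N-ko))\subset H_{-K},\qquad F^0_k:=H^0(C'',L''(ko-Q_{-N}))\subset H_K.
\]
The sections in $H_{-K}$ which vanish on $C'$ form a subbundle contained in every $F_\alpha$ and meeting every $G^0_k$ trivially. In the quotient, $F$ and $G^0$ become the flags which define $W^u(C')$. Hence $\Omega_u(F,G^0)=W^u(C')$, and their classes agree. The same holds for $\Omega_v(F^0,G)$ and $W^v(C'')$.

Let $\mathcal{Y}\to\mathcal{J}$ be the bundle of all pairs of flags $\widetilde F$ in $H_{-K}$ and $\widetilde G$ in $H_K$ with the same ranks as $F$ and $G$. Let $\sigma\colon\mathcal{J}\to\mathcal{Y}$ be the section $(F,G)$. Away from $\Delta$ the variety $\Omega_w(\widetilde F,\widetilde G)$ is defined; let $\mathcal{Z}$ be its closure in $\mathcal{Y}$. We take the class $\sigma^![\mathcal{Z}]$, supported on $Z:=\sigma^{-1}(\mathcal{Z})$. Part $(i)$ is clear. Since Gysin maps commute, part $(ii)$ follows from the equality of cycles
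\begin{equation}
\label{limit}
\mathcal{Z}\cdot\Delta=\sum_{w\doteq uv}\Omega_u(\widetilde F,G^0)\times_{\mathcal{J}}\Omega_v(F^0,\widetilde G).
\end{equation}

To prove (\ref{limit}), take a point $(\widetilde F,\widetilde G)$ of $\mathcal{Z}$ over $\Delta$, and an arc in $\mathcal{Z}$ through it whose generic point is not over $\Delta$. Fix $0\leq\alpha,\beta,k\leq M$. At the generic point, the space $\widetilde F_\alpha\cap\widetilde G_\beta$ has dimension at least $h_w(\alpha,\beta)$. Let $V$ be its limit in $H_{k-1}$.

Multiplication by powers of the equations of $\mathcal{X}'$ and of $\mathcal{X}''$ gives, locally on $B$, maps $H_{k-1}\to H_K$ and $H_{k-1}\to H_{-K}$. By continuity, they send $V$ into $\widetilde G_\beta$ and $\widetilde F_\alpha$ respectively. Over $\Delta$, they are the restrictions to $C''$ and to $C'$, followed by extension by zero. Thus the first map has image in $F^0_k$, and the second embeds the kernel of the first in $G^0_k$. We obtain
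\[
h_w(\alpha,\beta)\leq\dim V\leq\dim(\widetilde F_\alpha\cap G^0_k)+\dim(F^0_k\cap\widetilde G_\beta).
\]
Complete the four flags in any way, and apply Lemma \ref{demazure} to the relative positions of $(\widetilde F,G^0)$ and $(F^0,\widetilde G)$. This shows that our point lies on one of the varieties on the right of (\ref{limit}).

These varieties are irreducible, and have the same dimension as $\mathcal{Z}\cdot\Delta$. So (\ref{limit}) holds up to multiplicities. The class $[\mathcal{Z}]$ has the same restriction to every fibre of the flag bundle $\mathcal{Y}\to\mathcal{J}$, namely (\ref{cauchy}). Products of Schubert classes are linearly independent, hence all the multiplicities are one.
\end{proof}

\section{Twice-pointed Brill-Noether divisors}
\label{twicediv}

Let $g\geq2$ and $\ell(w)=g+1$. The push-forward of $[W^w]$ to $\M_{g,2}$ is a combination of $\lambda$, $\psi_P$, and $\psi_Q$. In this section, we compute the coefficient $c(w)$ of $\psi_P$. It can be read off on the complement of the diagonal in $C\times C$, for a fixed curve $C$. Define
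\[
\kappa(p_1,p_2,p_3):=\frac{(p_1-p_2)(p_1-p_3)}{2}+
\begin{cases}
-1&\mbox{if $p_1,p_2,p_3$ is monotone,}\\
1/2&\mbox{otherwise.}
\end{cases}
\]

\begin{lem}
\label{genus2}
If $\ell(u)=3$, then $c(u)=\sum_{\Red(u)}\kappa(p_1,p_2,p_3)$.
\end{lem}

\begin{proof}
The permutations of length three, and the values of $c(u)$, are as follows.
\[
\begin{array}{c|l|l}
&u&c(u)\\ \hline
(1)&\tau_{p_1}\tau_{p_2}\tau_{p_3},\ \ |p_k-p_l|\geq2\mbox{ for }k\neq l&\frac12\sum_{k<l}(p_k-p_l)^2\\
(2)&\tau_p\tau_{p+1}\tau_{p+m},\ \ m\leq-2\mbox{ or }m\geq3&m(m+1)/2\\
(3)&\tau_{p+1}\tau_p\tau_{p+m},\ \ m\leq-2\mbox{ or }m\geq3&(m-1)(m-2)/2\\
(4)&\tau_p\tau_{p+1}\tau_{p+2}\mbox{ and its inverse}&0\\
(5)&\tau_p\tau_{p-1}\tau_{p+1}&0\\
(6)&\tau_{p-1}\tau_{p+1}\tau_p&3\\
(7)&\tau_p\tau_{p+1}\tau_p&1
\end{array}
\]
Summing $\kappa$ over the $6,3,3,1,2,2,2$ reduced words gives the last column. It remains to verify this column on a curve $C$ of genus two.

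Modulo the diagonal, the pull-back of $\theta$ via $(P,Q)\mapsto mP+m'Q$ has coefficient $m^2+mm'/2$ at $\psi_P$. The locus $W^{\tau_p}$ is the theta divisor $h^0(L(pP-pQ))\geq1$. In case $(1)$ the class is the product of three such divisors. Its push-forward is $\sum_{k<l}(p_k-p_l)^2$ times the pull-back of $\theta$ via $P-Q$, as one sees by completing the square (compare (\ref{gauss}) below).

The loci $W^{\tau_p\tau_{p+1}}$ and $W^{\tau_{p+1}\tau_p}$ are the reduced sections
\[
L(pP-(p+1)Q)\cong\mathcal{O}_C\qquad\mbox{and}\qquad L((p+1)P-pQ)\cong K_C.
\]
In cases $(2)$ and $(3)$ we restrict $W^{\tau_{p+m}}$ to these sections. That is, we pull back $\theta$ via $mP+(1-m)Q$ and via $(m-1)P-mQ$.

In case $(4)$, a line bundle of degree $-1$ would have a section, so the locus is empty. In the last three cases, one twist of $L$ is trivial and another is canonical. The loci map isomorphically onto the reduced divisors $2Q\sim K_C$, $2P\sim K_C$, and $P+Q\sim K_C$. Their classes are $3\psi_Q$, $3\psi_P$, and $\psi_P+\psi_Q$.
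\end{proof}

Part $(i)$ of the following is due to Pflueger \cite{P1}.

\begin{prop}
\label{psi}
i) Let $(C,P,Q)$ be general of genus $g\geq1$. Then $W^w$ is empty if $\ell(w)>g$, and $[W^w]$ has degree $|\Red(w)|$ if $\ell(w)=g$.

ii) If $g\geq2$ and $\ell(w)=g+1$, then
\[
c(w)=\sum_{w\doteq uv,\ \ell(u)=3}c(u)\,|\Red(v)|=\sum_{\Red(w)}\kappa(p_1,p_2,p_3).
\]
\end{prop}

\begin{proof}
For $0<i<g$, let $B_i\subset\Mbar_{g,2}$ be the union of $\M_{g,2}$ and the stratum $\Delta=\M_{i,2}\times\M_{g-i,2}$, where $P$ lies on the first component and $Q$ on the second. Proposition \ref{degeneration} applies over $B_i$.

If $g=1$ and $P-Q$ is not torsion, then $L(pP-pQ)$ is trivial for at most one $p$, and $(i)$ is immediate. The general case of $(i)$ follows by induction, using $B_1$.

For $(ii)$, we may assume $g\geq3$. Push forward to $B_2$ the class of Proposition \ref{degeneration}, and restrict it to $\M_{2,2}\times\{C''\}$. The coefficient of $\psi_P$ remains $c(w)$, since $\Delta$ restricts to $-\psi_o$. On the other hand, only the terms with $\ell(v)=g-2$ survive the integration over the Jacobian of $C''$. This gives the first equality, and Lemma \ref{genus2} gives the second.
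\end{proof}

\section{The divisor \texorpdfstring{$\Secbar$}{S}}
\label{divisor}

We assume the hypotheses of Theorem \ref{main}, so that $|\mu|=g+1$. We first express the secant condition as a relative position of two flags. Set
\[
\alpha_1:=a+(t-j)_+,\quad\alpha_2:=\alpha_1+j,\qquad\beta_1:=s+(j-t)_+,\quad\beta_2:=\beta_1+n-j.
\]
These are the ends of the first two column intervals and of the first two row intervals of $N_j$.

\begin{lem}
\label{wj}
i) We have $\ell(w_j)=g+1$, and $\Omega_{w_j}$ is defined by the two conditions
\begin{equation}
\label{two}
\dim F_{\alpha_2}\cap G_{\beta_1}\geq r+1,\qquad\dim F_{\alpha_1}\cap G_{\beta_2}\geq a.
\end{equation}

ii) For $0\leq i\leq g-2$, exactly $2f^{\mu/(2,1)}$ reduced words of $w_j$ have $p_{i+1},p_{i+2},p_{i+3}$ not monotone.
\end{lem}

\begin{proof}
From $N_j$ one reads that the non-zero entries of the Lehmer code of $w_j$ are $r+1$, repeated $s$ times, and $a$, repeated $e$ times. These are the parts of the conjugate partition $\mu'$. In the same way, the non-zero entries of the code of $w_j^{-1}$ are the parts of $\mu$. In particular $\ell(w_j)=|\mu|$.

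One also reads $h_{w_j}(\alpha_2,\beta_1)=r+1$ and $h_{w_j}(\alpha_1,\beta_2)=a$. So in the product of flag varieties, $\Omega_{w_j}$ lies in the reduced locus (\ref{two}). This locus is the image of the variety of pairs of flags together with subspaces $V_a\subset V_{r+1}$ such that
\[
V_a\subset F_{\alpha_1}\cap G_{\beta_2},\qquad V_{r+1}\subset F_{\alpha_2}\cap G_{\beta_1}.
\]
Choose the subspaces first, and use $\alpha_2-\beta_1=r+1-s$ and $\alpha_1-\beta_2=a-s-e$. We find that the locus is irreducible, of codimension at least $a(s+e)+ts=|\mu|$. This proves $(i)$.

The codes of $w_j$ and $w_j^{-1}$ rearrange to conjugate partitions. Hence, by \cite[Theorem 4.1]{S}, the Stanley symmetric functions of these two permutations are the Schur functions of $\mu$ and $\mu'$, in some order. Their coefficients at a monomial of type $(3,1^{g-2})$ count the reduced words of $w_j$ which increase, respectively decrease, at three given consecutive positions. The number of monotone words is therefore $f^{\mu/(3)}+f^{\mu/(1,1,1)}$, out of a total of
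\[
f^\mu=f^{\mu/(3)}+2f^{\mu/(2,1)}+f^{\mu/(1,1,1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{C}^n$ be the $n$-fold fibre product of the universal curve over $\M_g$, and let $\Sigma$ be the universal version of $\Sigma(C)$ over it. Fix $J\subset\{1,\dots,n\}$ with $|J|=j$, and add two auxiliary marked points $P$ and $Q$. Define two chains as follows. The steps $P_\alpha-P_{\alpha-1}$ with $\alpha_1<\alpha\leq\alpha_2$ are the points $x_k$ with $k\in J$, and all other steps are $P$. The steps $Q_\beta-Q_{\beta-1}$ with $\beta_1<\beta\leq\beta_2$ are the points $x_k$ with $k\notin J$, and all other steps are $Q$. By Lemma \ref{wj}, the map $L\mapsto L(P_{\alpha_2}-Q_{\beta_1})$ identifies the scheme $W^{w_j}$ with the pull-back of $\Sigma$. On the {\it collision locus}, where $x_k=P$ for $k\in J$ and $x_k=Q$ for $k\notin J$, the chains become $\alpha P$ and $\beta Q$.

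We claim that $[W^{w_j}]$ pushes forward to the secant divisor. Over the generic curve, this holds because $\Sigma(C)$ has the expected dimension. So it is enough to show that the image of $\Sigma$ in $\mathcal{C}^n$ does not contain the preimage of a divisor of $\M_g$.

This image meets the small diagonal $\M_{g,1}$ in the locus of pointed curves having a $\mathfrak{g}^r_d$ with vanishing at least $(0,\dots,t-1,n,\dots,n+r-t)$. The adjusted Brill-Noether number is $-1$. By \cite{EH2}, the locus is then a proper subvariety with at most one divisorial component. On the other hand, $w_n$ has a reduced word starting with the two commuting letters $a$ and $a+n$. Its first three letters give one of the cases $(1)$, $(2)$, $(3)$, $(6)$ of Lemma \ref{genus2}, where $c(u)>0$. Since all the $c(u)$ are non-negative, Proposition \ref{psi} gives $c(w_n)>0$. Hence the divisorial component exists and dominates $\M_g$, which proves the claim.

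We start with $i=0$. On $\mathcal{C}^n$, the class of the secant divisor has the form
\begin{equation}
\label{Cn}
c_\lambda\lambda+c_{0:1}\sum_kK_k-b\sum_{k<l}\Delta_{kl},
\end{equation}
where $K_k$ is the relative canonical class of the $k$-th factor, and the $\Delta_{kl}$ are the diagonals. The divisor does not contain the small diagonal, so its pull-back to the space of curves with rational tails contains no boundary divisor. This gives
\begin{equation}
\label{c0j}
c_{0:j}=j\,c_{0:1}+\binom j2 b.
\end{equation}
On the collision locus, $\Delta_{kl}$ restricts to $-\psi_P$ for $k,l\in J$. Hence (\ref{c0j}) is also the coefficient of $\psi_P$ in the restriction of (\ref{Cn}), that is, $c_{0:j}=c(w_j)$.

Next, let $0<i<g$. Let $B$ parametrize a curve in $B_i$ together with $n$ smooth points $x_k$, not necessarily distinct. When the curve is reducible, we require that $x_k$ lie on the component of $P$ exactly when $k\in J$. The reducible curves form a smooth irreducible divisor $\Delta\subset B$.

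Apply Proposition \ref{degeneration} to $w_j$ and the above chains, and push the class forward to $B$. We obtain a divisor which extends the secant divisor, and is supported on the image of $Z$. If $w_j\doteq uv$, then $\ell(u)>i$ or $\ell(v)>g-i$. So by Proposition \ref{psi} $(i)$, the image of $Z$ misses a general reducible curve in the collision locus. In particular, our divisor does not contain $\Delta$. It is therefore the closure of the secant divisor, and its class is (\ref{Cn}) minus $c_{i:j}[\Delta]$.

Restrict this class to the reducible curves in the collision locus, that is, to $\M_{i,2}\times\M_{g-i,2}$. There $-[\Delta]$ is the sum of the two cotangent classes at the node, while (\ref{Cn}) involves only $\lambda$, $\psi_P$, and $\psi_Q$. For $i\leq g-2$, fix $C'$ and compare the coefficients of $\psi_o$ on $\M_{g-i,2}$. Propositions \ref{degeneration} and \ref{psi} give
\begin{equation}
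\label{kappa}
c_{i:j}=\sum_{w_j\doteq uv,\ \ell(u)=i}|\Red(u)|\,c(v)=\sum_{\Red(w_j)}\kappa(p_{i+1},p_{i+2},p_{i+3}).
\end{equation}
We have seen that this holds for $i=0$ as well. By Lemma \ref{wj} $(ii)$, it is equivalent to (\ref{cij}).

It remains to find $c_\lambda$ and $c_{\rm irr}$. For $j=0$, the inverse of $w_j$ has a single descent. The reduced words of $w_j$ thus correspond to the standard tableaux of shape $\mu$. Up to a common shift and sign, $p_k$ is the content of the box containing $k$. Summing $\kappa(p_2,p_3,p_4)$ over the tableaux of shapes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ gives $0,1,3,1,0$. By (\ref{kappa}),
\[
c_{1:0}=f^{\mu/(3,1)}+3f^{\mu/(2,2)}+f^{\mu/(2,1,1)}=f^{\mu/(2,1)}+2f^{\mu/(2,2)}.
\]
For $i=2$ and $j=0$, fix $C''$ instead of $C'$. The factors $u$ of length three are those in cases $(4)$ and $(5)$ of Lemma \ref{genus2}, with classes $0$ and $3\psi_o$. Hence $c_{2:0}=3f^{\mu/(2,1)}$.

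We conclude with the argument of Eisenbud and Harris. Let $\xi\colon\Mbar_{2,1}\to\Mbar_{g,n}$ attach a fixed general twice-pointed curve of genus $g-2$, whose second point $Q$ carries a rational tail with all the markings. A point of $\xi^{-1}(\Secbar)$ yields a limit $\mathfrak{g}^r_d$ with vanishing at least $(0,\dots,t-1,n,\dots,n+r-t)$ at $Q$. The only divisor of $\Mbar_{2,1}$ along which there is a limit linear series with negative adjusted Brill-Noether number is the Weierstrass divisor, of class $3\psi-\lambda-\delta_1$ (\cite[\S\S1--2]{EH1}, \cite[\S4]{EH2}). Therefore
\[
\xi^*\left[\Secbar\right]=c_\lambda\lambda+c_{2:0}\psi-c_{\rm irr}\delta_{\rm irr}-c_{1:0}\delta_1=f^{\mu/(2,1)}(3\psi-\lambda-\delta_1).
\]
The only relation among these classes is $10\lambda=\delta_{\rm irr}+2\delta_1$. It follows that $2c_{\rm irr}=c_{1:0}-f^{\mu/(2,1)}$ and $c_\lambda=10c_{\rm irr}-f^{\mu/(2,1)}$, as stated.
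\end{proof}

\begin{ex}
Let $r=1$ and $n=d=g$, so that $\mu=(g,1)$ and $f^{\mu/(2,1)}=1$. For $j\geq1$ we have $w_j=\tau_{j+1}\tau_1\cdots\tau_g$. Its $g$ reduced words arise by inserting one letter in $1,\dots,g$, at a position $k\neq j+1$. The letter is $j+1$ if $k\leq j$, and $j$ if $k\geq j+2$. Only the positions $k\in\{i+1,i+2,i+3\}$ contribute to (\ref{cij}). With $m:=j-i$, their total contribution is
\[
\Lambda(m):=\binom{|m|+1}{2}-3,
\]
and we recover the class computed in \cite{L}.
\end{ex}

\begin{proof}[Proof of Corollary \ref{extremal}]
Here $\mu=(g-1,2)$, $f^{\mu/(2,1)}=g-2$, and $f^{\mu/(2,2)}=1$. This gives $c_\lambda$, $c_{\rm irr}$, and $c_{1:0}=c_{g-1:g-2}=g$. So we may assume $j\geq1$, $i\leq g-2$, and $m:=j-i\geq-1$.

We have $w_j=\tau_{j+1}\tau_{j+2}\tau_1\cdots\tau_{g-1}$. Move the first two letters to the right, using commutations and braid moves. They reach any positions $k_1<k_2$ with $k_1\neq j+1$ and $k_2\neq j+3$, and each drops by one on passing its forbidden position. This produces $(g+1)(g-2)/2=f^\mu$ distinct reduced words, hence all of them.

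Let $I:=\{i+1,i+2,i+3\}$. A word contributes to (\ref{cij}) only if $k_1$ or $k_2$ lies in $I$. Each allowed $k_2>i+3$ contributes $\Lambda(m)$ in total, and each allowed $k_1\leq i$ contributes $\Lambda(m+2)$. The words with $k_1,k_2\in I$ contribute $\binom m2-3$ if $m\geq1$, and zero if $m\in\{0,-1\}$. Thus
\[
c_{i:j}-3(g-2)=
\begin{cases}
(g-3-i)\Lambda(m)+i\Lambda(m+2)+\binom m2-3&\mbox{if } m\geq1,\\
(g-2-i)\Lambda(0)+i\Lambda(2)&\mbox{if } m=0,\\
(g-2-i)\Lambda(-1)+(i-1)\Lambda(1)&\mbox{if } m=-1,
\end{cases}
\]
whence the statement.
\end{proof}

\section{Cycles of secant planes in symmetric products}
\label{symprod}

Finally, we return to a fixed general curve, and let the codimension $c$ be arbitrary.

\begin{proof}[Proof of Theorem \ref{sym}]
Let $\mathcal{L}$ be a Poincar\'e bundle of degree $d$, trivial at a fixed point of $C$, and let $\mathcal{D}$ be the universal divisor. On $C_n\times\Pic^d(C)$, let $\theta_0$ and $\theta_1$ be the pull-backs of the theta class via $L$ and via $L(-D)$. The Chern polynomial of $-R\pi_*\mathcal{L}$ is $\exp(z\theta_0)$ (\cite[Chapter VII]{ACGH}). The bundle $\mathcal{L}(-\mathcal{D})$ is the pull-back of a normalized Poincar\'e bundle, twisted by a line bundle of class $-x$. Since $-R\pi_*\mathcal{L}(-\mathcal{D})$ has rank $s+e-a$, its Chern polynomial is
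\[
(1-xz)^{s+e-a}\exp\left(\frac{z\theta_1}{1-xz}\right).
\]
Let $c^{(k)}(z)$ be the latter series for $k\leq a$, and the former for $k>a$. As $\Sigma(C)$ has the expected dimension, the determinantal formula \cite[Theorem 10.1]{Fu} gives
\[
[\Sigma(C)]=\det\left(c^{(k)}_{\mu_k-k+l}\right)_{1\leq k,l\leq r+1}.
\]
This is the coefficient of $z^\mu$ in $\prod_{k<l}(1-z_l/z_k)\prod_kc^{(k)}(z_k)$. Completing the square on the Jacobian, and using $\deg\theta^g=g!$, we have
\begin{equation}
\label{gauss}
\int_{\Pic^d(C)}\exp(X\theta_1+Y\theta_0)=(X+Y)^g\exp\left(\frac{XY}{X+Y}\,\theta\right).
\end{equation}
The first statement follows.

Now let $c=1$. For $\nu\in\mathbb{Z}^{r+1}$, let $\Phi(\nu)$ be the coefficient of $z^\nu$ in $\prod_{k<l}(1-z_l/z_k)\,(\sum_kz_k)^{|\nu|}$. By the Frobenius formula,
\[
\Phi(\nu)=|\nu|!\,\frac{\prod_{k<l}(b_k-b_l)}{\prod_kb_k!},\qquad b_k:=\nu_k+r+1-k,
\]
and $\Phi(\nu)=f^\nu$ when $\nu$ is a partition. Let $\epsilon_k$ be the unit vectors, and take $\nu:=\mu-\epsilon_a$, a partition of $g$. Discarding the terms in which two of the $b_k$ coincide, we find that the coefficient of $\theta$ is $\Phi(\nu-\epsilon_{r+1})=f^{\mu^-}$. Likewise, the coefficient of $x$ is
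\begin{equation}
\label{xcoeff}
-(s+e-a)\Phi(\nu)+g\,\Phi(\nu-\epsilon_a)-g\,\Phi(\nu-\epsilon_{a-1}),
\end{equation}
where the last term is omitted if $a=1$.

Comparing residues and the behaviour at infinity, we have the identity
\[
y\prod_k\frac{y-1-b_k}{y-b_k}=y-(r+1)-\frac{g}{\Phi(\nu)}\sum_k\frac{\Phi(\nu-\epsilon_k)}{y-b_k}.
\]
Evaluate it at $y=b_a+1=s+e-a+r+1$, where the left side vanishes. Only $k=a-1$, $a$, and $r+1$ can contribute to the sum, with denominators $-1$, $1$, and $n$. Hence (\ref{xcoeff}) equals $-(g/n)f^{\mu^-}$.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris, {\it Geometry of algebraic curves. Vol.~I}, Springer, 1985.

\bibitem[Bri98]{B} M.~Brion, The behaviour at infinity of the Bruhat decomposition, {\it Comment. Math. Helv.} 73 (1998).

\bibitem[EH87]{EH1} D.~Eisenbud and J.~Harris, The Kodaira dimension of the moduli space of curves of genus $\geq23$, {\it Invent. Math.} 90 (1987).

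\bibitem[EH89]{EH2} D.~Eisenbud and J.~Harris, Irreducibility of some families of linear series with Brill-Noether number $-1$, {\it Ann. Sci. \'Ecole Norm. Sup.} 22 (1989).

\bibitem[Far08]{F1} G.~Farkas, Higher ramification and varieties of secant divisors on the generic curve, {\it J. Lond. Math. Soc.} 78 (2008).

\bibitem[Far09]{F2} G.~Farkas, Koszul divisors on moduli spaces of curves, {\it Amer. J. Math.} 131 (2009).

\bibitem[Far22]{F3} G.~Farkas, Generalized de Jonqui\`eres divisors on generic curves, arXiv:2210.07843.

\bibitem[FV13]{FV} G.~Farkas and A.~Verra, The universal theta divisor over the moduli space of curves, {\it J. Math. Pures Appl.} 100 (2013).

\bibitem[Ful92]{Fu} W.~Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, {\it Duke Math. J.} 65 (1992).

\bibitem[Log03]{L} A.~Logan, The Kodaira dimension of moduli spaces of curves with marked points, {\it Amer. J. Math.} 125 (2003).

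\bibitem[Mac91]{Mac} I.~G.~Macdonald, {\it Notes on Schubert polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem[Mus09]{M} Y.~Mustopa, Kernel bundles, syzygies of points, and the effective cone of $C_{g-2}$, arXiv:0907.2286.

\bibitem[Pfl21]{P1} N.~Pflueger, The versality of Brill-Noether flags and the Brill-Noether theory of twice-marked curves, preprint, 2021.

\bibitem[Pfl22]{P2} N.~Pflueger, An extended Demazure product on integer permutations via min-plus matrix multiplication, preprint, 2022.

\bibitem[Sta84]{S} R.~P.~Stanley, On the number of reduced decompositions of elements of Coxeter groups, {\it European J. Combin.} 5 (1984).

\bibitem[Tar15]{T} N.~Tarasca, Divisors of secant planes to curves, arXiv preprint, 2015.

\end{thebibliography}

\end{document}
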